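\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Correlated Sources over a Multiple Access Channel: A Short Proof of the Separation Results and Necessary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lossy transmission of two sources over a multiple access channel (MAC) is revisited. G\"uler, G\"und\"uz, and Yener showed that separate source and channel coding is optimal if the sources are independent given a sequence that both encoders observe and that the decoder either must recover or already knows. From this they deduced necessary conditions for arbitrary sources without side information. A single short proof of these three theorems is given. First, achievability is obtained from point-to-point source codes, with no distributed source coding. Next, all converse bounds are read off from one inequality, which is proved by expanding one mutual information in two ways. Finally, the same inequality is applied to the Gaussian MAC. No source or channel coding theorem is assumed.
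\end{abstract}

\section{Introduction}

This paper concerns two correlated discrete memoryless (DM) sources that are sent over a DM multiple access channel (MAC) and reconstructed within given distortions. Compressing the sources and then applying a channel code can be strictly suboptimal in this problem \cite{CES}, and matching necessary and sufficient conditions are available only under additional structure.

One such structure is conditional independence of the sources $S_1$ and $S_2$ given a third source $Z$. For lossless transmission, matching conditions were found in \cite{GEGP} when $Z$ is side information at the decoder, and in \cite{YLC} when $Z$ is the common part of the sources. A lossy problem with one private source was solved in \cite{GE}. G\"uler, G\"und\"uz, and Yener \cite{GGY} settled the lossy problem with two private sources. They proved that separation is optimal when both encoders observe $Z$ and the decoder must recover it \cite[Theorem 2]{GGY}, and also when all terminals observe it \cite[Theorem 3]{GGY}. They then derived necessary conditions for sources without side information \cite[Theorem 4]{GGY}. Related necessary conditions appear in \cite{LW,YLC}.

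The proofs of the two separation theorems in \cite{GGY} take more than one hundred numbered lines. For the first, achievability starts from the distributed source coding theorem of \cite{WKA}. Its seven rate constraints are reduced to four, each reconstruction is shown not to need the description of the other source, and the channel coding theorem of \cite{SW} is then invoked. The converses treat the individual, sum, and total rates by separate chains of inequalities, and treat the two theorems separately.

We prove all three theorems together by regarding $Z$ as the source of a third user, numbered $0$, whose data are known to the other two. The four conditions then take a single form, indexed by four sets of users. In the direct part, the decoder recovers $Z$ first, so each remaining source is compressed on its own with $Z$ known at both ends. This removes \cite{WKA}, the binning and Markov lemma behind it, and the reductions that follow it. In the converse, one chain of inequalities covers every bound in all three theorems. It needs no auxiliary source variables, Fano's inequality, or convexity of rate distortion functions. We also supply two steps left implicit in \cite{GGY}: the use of a channel code with dependent, nonuniform messages, and the passage to the limit while the alphabet of the auxiliary variable grows.

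The contribution is this shorter route; the theorems are those of \cite{GGY}, and the individual tools are known. A common description followed by conditional private descriptions is the architecture of Gray and Wyner \cite{GW}, the conditional source code is Gray's \cite{Gray}, and the channel code is that of Slepian and Wolf \cite{SW}. We analyze both codes in full with one textbook estimate (cf.\ \cite{CT}). Our converse inequality has the form of the generalized cut-set bound of Gohari and Anantharam \cite{GA}, and it can also be extracted from the outer bound of Yu, Li, and Chen \cite{YLC}. (The inner bound of \cite{YLC} uses hybrid rather than separate coding.) The auxiliary variable is chosen as in \cite{GEGP,GGY}. The hybrid coding result \cite[Theorem 1]{GGY} plays no role in the three theorems and is not discussed.

Throughout, $X^n=(X_1,\ldots,X_n)$, logarithms have base $2$, and $A-B-C$ denotes a Markov chain. When a single-letter distribution $p$ is applied to sequences, its memoryless extension is meant.

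\section{System Model}\label{sec:model}

The triples $(Z_i,S_{1i},S_{2i})$, $i=1,\ldots,n$, are independent copies of $(Z,S_1,S_2)$. Encoder $j\in\{1,2\}$ sends $X_j^n$ over the memoryless channel $p(y|x_1,x_2)$, and the decoder forms estimates $\hat S_1^n,\hat S_2^n$ with distortions
\begin{equation*}
\Delta_j^{(n)}=\frac1n\sum_{i=1}^n\mathbb E[d_j(S_{ji},\hat S_{ji})],\qquad 0\le d_j<\infty .
\end{equation*}
Alphabets are finite, except in Remark~\ref{rem:general} and Section~\ref{sec:gauss}. We distinguish three scenarios.
\begin{itemize}
\item \emph{Common observation:} $X_j^n$ is a function of $(S_j^n,Z^n)$. The decoder observes $Y^n$, and must also produce $\hat Z^n$ with $P(\hat Z^n\ne Z^n)\to0$.
\item \emph{Shared side information:} $X_j^n$ is a function of $(S_j^n,Z^n)$. The decoder observes $(Y^n,Z^n)$.
\item \emph{No side information:} $X_j^n$ is a function of $S_j^n$. The decoder observes $Y^n$.
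\end{itemize}
In each scenario, $(D_1,D_2)$ is \emph{achievable} if some sequence of codes has $\limsup_n\Delta_j^{(n)}\le D_j$ for $j=1,2$.

\begin{definition}[Rate distortion functions]
Let
\begin{equation*}
R_{S_j|Z}(D_j)=\min I(S_j;\hat S_j|Z),\qquad
R_{S_1S_2}(D_1,D_2)=\min I(S_1,S_2;\hat S_1,\hat S_2).
\end{equation*}
The minima are over $p(\hat s_j|s_j,z)$ and $p(\hat s_1,\hat s_2|s_1,s_2)$, respectively, subject to $\mathbb E[d_j(S_j,\hat S_j)]\le D_j$ for each estimate involved.
\end{definition}

In \cite{GGY}, the first function is written as a minimum of $I(S_j;U|Z)$ with $\hat S_j=f(U,Z)$. The two forms agree, since $U=\hat S_j$ is allowed and $I(S_j;f(U,Z)|Z)\le I(S_j;U|Z)$.

\begin{definition}[Admissible distribution]
A distribution of $(W,X_1,X_2,Y)$ is admissible if it has the form $p(w)p(x_1|w)p(x_2|w)p(y|x_1,x_2)$.
\end{definition}

\section{Separation Theorems}\label{sec:sep}

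A \emph{separate} scheme compresses the sources into indices and conveys the indices with a channel code. As in \cite{GGY}, separation is called optimal when the conditions under which such a scheme succeeds become necessary for all codes once $<$ is relaxed to $\le$.

\subsubsection{Separation with a Common Observation}
We begin with the main result.

\begin{theorem}[{\cite[Theorem 2]{GGY}}]\label{thm:common}
Let $S_1-Z-S_2$. In the common observation scenario, a separate scheme achieves $(D_1,D_2)$ whenever some admissible distribution satisfies
\begin{align}
R_{S_1|Z}(D_1)&<I(X_1;Y|X_2,W),\label{c1}\\
R_{S_2|Z}(D_2)&<I(X_2;Y|X_1,W),\label{c2}\\
R_{S_1|Z}(D_1)+R_{S_2|Z}(D_2)&<I(X_1,X_2;Y|W),\label{c3}\\
H(Z)+R_{S_1|Z}(D_1)+R_{S_2|Z}(D_2)&<I(X_1,X_2;Y).\label{c4}
\end{align}
In the other direction, for every achievable pair some admissible distribution satisfies the non-strict versions of \eqref{c1}--\eqref{c4}.
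\end{theorem}
\begin{proof}
Both directions are proved in Appendix~\ref{app}.
\end{proof}

\subsubsection{Separation with Shared Side Information}
When the decoder already has $Z^n$, the last condition disappears.

\begin{theorem}[{\cite[Theorem 3]{GGY}}]\label{thm:shared}
Let $S_1-Z-S_2$. In the shared side information scenario, a separate scheme achieves $(D_1,D_2)$ whenever some admissible distribution satisfies \eqref{c1}--\eqref{c3}. For every achievable pair, some admissible distribution satisfies the non-strict versions of \eqref{c1}--\eqref{c3}.
\end{theorem}
\begin{proof}
The argument in Appendix~\ref{app} covers this scenario as well.
\end{proof}

\section{Necessary Conditions without Side Information}\label{sec:nec}

The sources are now arbitrarily correlated, and $Z$ appears only in the analysis.

\begin{theorem}[{\cite[Theorem 4]{GGY}}]\label{thm:nec}
Let $(D_1,D_2)$ be achievable with no side information. For each $Z$ with $S_1-Z-S_2$, there is an admissible distribution that satisfies the non-strict versions of \eqref{c1}--\eqref{c3} together with
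\begin{equation}\label{c5}
R_{S_1S_2}(D_1,D_2)\le I(X_1,X_2;Y).
\end{equation}
\end{theorem}
\begin{proof}
Generate $Z^n$ from the sources through the memoryless channel $p(z|s_1,s_2)$; the code ignores it. The converse in Appendix~\ref{app} gives an estimate $\hat S=(\hat S_1,\hat S_2)$ meeting both distortion constraints, and one admissible distribution for which all four inequalities \eqref{cut} hold. Three of them give the non-strict versions of \eqref{c1}--\eqref{c3}, by \eqref{e1} and \eqref{e2}. The fourth gives
\begin{equation*}
R_{S_1S_2}(D_1,D_2)\le I(S_1,S_2;\hat S)\le I(Z,S_1,S_2;\hat S)\le I(X_1,X_2;Y).\qedhere
\end{equation*}
\end{proof}

The rest of this section is needed only for the applications in \cite{GGY} that involve infinite alphabets.

\begin{remark}\label{rem:general}
Lemma~\ref{lem:cut} and \eqref{e1}--\eqref{e2} use only the chain rule and data processing. They therefore hold on all standard Borel alphabets, with infima in place of minima. Thus every code satisfies the conclusion of Theorem~\ref{thm:nec} with $\Delta_j^{(n)}$ in place of $D_j$, where $X_j$ is its input at a uniformly random time.

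Finiteness is used only to let $n\to\infty$, and that step remains valid if $Z$ alone has an infinite alphabet. Indeed, the test channels $p(\hat s|s_1,s_2,\cdot)$ then form a weakly compact set of vector-valued functions in $L^2(P_Z)$. The law of $(S_1,S_2,\hat S)$ is weakly continuous on this set. The three left sides of \eqref{cut} that are conditioned on $Z$ are convex and norm continuous, and hence weakly lower semicontinuous.
\end{remark}

\subsection{The Gaussian MAC}\label{sec:gauss}

Let $Y=X_1+X_2+N$ with independent standard Gaussian noise $N$, and require $\frac1n\sum_i\mathbb E[X_{ji}^2]\le P$ for $j=1,2$, where $P>0$. We assume that the rate distortion functions are right-continuous at $(D_1,D_2)$. This holds in both examples of \cite{GGY}, namely for finite source alphabets and for Gaussian sources at positive squared-error distortions.

\begin{corollary}[{\cite[Corollary 5]{GGY}}]
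If $(D_1,D_2)$ is achievable with no side information and $S_1-Z-S_2$, then there are $\beta_1,\beta_2\in[0,1]$ with
\begin{align*}
R_{S_1|Z}(D_1)+R_{S_2|Z}(D_2)&\le\tfrac12\log(1+\beta_1P+\beta_2P),\\
R_{S_1S_2}(D_1,D_2)&\le\tfrac12\log\big(1+2P+2P\sqrt{(1-\beta_1)(1-\beta_2)}\big).
\end{align*}
\end{corollary}
\begin{proof}
Apply Remark~\ref{rem:general} to the $n$th code and set $\beta_jP=\mathbb E[\mathrm{var}(X_j|W)]$. By $X_1-W-X_2$ and the Cauchy--Schwarz inequality, $\mathbb E[\mathrm{var}(Y|W)]=1+\beta_1P+\beta_2P$ and
\begin{equation*}
\mathbb E[X_1X_2]=\mathbb E\big[\mathbb E[X_1|W]\,\mathbb E[X_2|W]\big]\le P\sqrt{(1-\beta_1)(1-\beta_2)}.
\end{equation*}
The Gaussian maximum entropy bound and Jensen's inequality now bound $I(X_1,X_2;Y|W)$ and $I(X_1,X_2;Y)$ by the two stated right sides. Let $n\to\infty$ along a subsequence on which $(\beta_1,\beta_2)$ converges.
\end{proof}

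\section{Conclusions}

We have derived the two separation theorems and the necessary conditions of \cite{GGY} from one argument. Once the common observation is counted as a third user, the same four sets of users index the decoding errors and the converse bounds. The argument relies on the encoders knowing $Z$ in the direct part. It therefore does not settle the question, raised in \cite{GGY}, of whether separation is optimal for lossy transmission when $Z$ is known only to the decoder.

\appendices

\section{Proof of Theorems~\ref{thm:common} and~\ref{thm:shared}}\label{app}

Put $S_0=Z$ and $X_0=W$. For $J\subseteq\{0,1,2\}$, write $J^c$ for its complement, $S_J=(S_j)_{j\in J}$, and $X_J=(X_j)_{j\in J}$. Let
\begin{equation*}
\mathcal J=\big\{\{1\},\{2\},\{1,2\},\{0,1,2\}\big\},\qquad
C_J=I(X_J;Y|X_{J^c}),\qquad r_J=\sum_{j\in J}r_j,
\end{equation*}
where $r_0=H(Z)$ and $r_j=R_{S_j|Z}(D_j)$ for $j=1,2$. Since $W-(X_1,X_2)-Y$, conditions \eqref{c1}--\eqref{c4} say that $r_J<C_J$ for all $J\in\mathcal J$.

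\subsection{Achievability}

For Theorem~\ref{thm:shared}, set $r_0=0$ instead. The fourth condition then follows from the third, as $C_{\{1,2\}}\le C_{\{0,1,2\}}$. In both theorems we can thus choose $\delta>0$ with $r_J+7\delta<C_J$ for all $J\in\mathcal J$. Index $j$ will take $N_j=\lceil2^{n(r_j+2\delta)}\rceil$ values.

Given random variables $(A,B,V)$ with $I=I(A;B|V)$, call $a^n$ \emph{typical with $b^n$ given $v^n$} if $p(a^n,b^n,v^n)>0$ and
\begin{equation*}
2^{n(I-\delta)}\le\frac{p(a^n|b^n,v^n)}{p(a^n|v^n)}\le2^{n(I+\delta)}.
\end{equation*}
By the law of large numbers, an i.i.d.\ triple is typical with probability tending to $1$. If $F$ is any set of words typical with $b^n$ given $v^n$, then summing over $F$ yields
\begin{equation}\label{typ}
2^{-n(I+\delta)}\,p(F|b^n,v^n)\le p(F|v^n)\le2^{-n(I-\delta)}.
\end{equation}

\emph{Source codes:} At most $N_0$ sequences have $p(z^n)\ge2^{-n(H(Z)+\delta)}$, and $Z^n$ is among them with probability tending to $1$. Both encoders take its position in this list as index $0$. (For Theorem~\ref{thm:shared}, skip this step and keep index $0$ constant.)

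For $j=1,2$, fix a test channel attaining $r_j$. For each $z^n$, draw a list of $N_j$ words independently from $p(\hat s_j^n|z^n)$. Let $F_j$ be the set of words $\hat s_j^n$ that are typical with $S_j^n$ given $Z^n$ and have per-letter distortion at most $D_j+\delta$ from $S_j^n$. Index $j$ is the position of the first member of $F_j$ in the list for $Z^n$. Whenever a list has no suitable entry, we declare a failure and use an arbitrary index.

The law of large numbers gives $\mathbb E[p(F_j|S_j^n,Z^n)]\to1$. By the left inequality in \eqref{typ}, the probability that the list misses $F_j$ is
\begin{equation*}
\mathbb E\big[(1-p(F_j|Z^n))^{N_j}\big]\le P\big(p(F_j|S_j^n,Z^n)<\tfrac12\big)+\exp(-2^{n\delta-1})\to0 .
\end{equation*}
Fix lists that do at least as well as this average.

\emph{Channel code:} Independently for each $m_0$, draw $X_0^n(m_0)$ from $p(w^n)$. Given these words, draw all $X_j^n(m_0,m_j)$, $j=1,2$, independently from $p(x_j^n|X_0^n(m_0))$. Each triple $m=(m_0,m_1,m_2)$ thus has three words, and encoder $j$ sends the $j$th. The decoder looks for a unique triple whose words $X_J^n$ are typical with $Y^n$ given its words $X_{J^c}^n$, for every $J\in\mathcal J$.

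The transmitted triple $m$ passes this test with probability tending to $1$. To a triple $m'\ne m$ assign $J=\{0,1,2\}$ if $m_0'\ne m_0$, and $J=\{j:m_j'\ne m_j\}$ otherwise. Then $J\in\mathcal J$, and $m'$ shares the words $X_{J^c}^n$ with $m$. Given these words and $Y^n$, the other words of $m'$ have law $p(x_J^n|x_{J^c}^n)$, by the construction and $X_1-W-X_2$. By the right inequality in \eqref{typ}, some $m'\neq m$ passes with probability at most
\begin{equation*}
\sum_{J\in\mathcal J}2^{-n(C_J-\delta)}\prod_{j\in J}N_j\le8\sum_{J\in\mathcal J}2^{-n(C_J-r_J-7\delta)}\to0 .
\end{equation*}
Fix codebooks whose error probability for a uniformly distributed triple tends to $0$.

\emph{Concatenation:} The three source indices need not be uniform or independent, a point also addressed in \cite{GEGP}. Adding independent uniform offsets modulo $N_j$ makes them so. Hence some fixed offsets, which merely relabel the source codes, give vanishing channel error probability.

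The decoder recovers $Z^n$ from index $0$, unless it has $Z^n$ already, and reads $\hat S_1^n$ and $\hat S_2^n$ from the lists for $Z^n$. With probability tending to $1$ no step fails, in which case $Z^n$ is correct and the distortions are at most $D_j+\delta$. As $d_j$ is bounded, $\limsup_n\Delta_j^{(n)}\le D_j+\delta$. Letting $\delta$ decrease to $0$ sufficiently slowly with $n$ achieves $(D_1,D_2)$.

\subsection{Converse}

Take a code of length $n$ in any of the three scenarios, with $S_1-Z-S_2$. Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of the sources and the channel. A symbol without a time index denotes the letter at time $T$, so $(Z,S_1,S_2)$ has the source distribution. Let $\hat S$ collect all estimates at time $T$, including $\hat Z$ if there is one, and set
\begin{equation*}
X_0=W=(T,Z^n).
\end{equation*}
Given $W$, the sequences $S_1^n$ and $S_2^n$ are independent, and $X_j$ is a function of $(S_j^n,W)$. Hence $(W,X_1,X_2,Y)$ is admissible. In the shared side information scenario only, delete $\{0,1,2\}$ from $\mathcal J$.

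\begin{lemma}\label{lem:cut}
For every $J\in\mathcal J$,
\begin{equation}\label{cut}
I(S_J;\hat S|S_{J^c})\le I(X_J;Y|X_{J^c}).
\end{equation}
\end{lemma}
\begin{proof}
Let $G=(T,S_{J^c}^n)$. The set $J^c$ either contains $0$ or is empty, and it is never empty when the decoder observes $Z^n$. Therefore $G$ determines $X_{J^c}$, and $(Y^n,G)$ determines $\hat S$. We have
\begin{align}
I(S_J;\hat S|S_{J^c})
&\le I(S_J;Y^n,S_J^{T-1},G|S_{J^c})\label{l1}\\
&=I(S_J;Y^n|S_J^{T-1},G)\label{l2}\\
&=\tfrac1nI(S_J^n;Y^n|S_{J^c}^n)=I(S_J^n;Y|Y^{T-1},G)\label{l3}\\
&\le I(S_J^n,Y^{T-1},G;Y|X_{J^c})\label{l4}\\
&=I(X_J;Y|X_{J^c}).\label{l5}
\end{align}
Here \eqref{l1} is data processing. For \eqref{l2}, the sources are i.i.d., so $(S_J^{T-1},G)$ is independent of $S_J$ given $S_{J^c}$, and $G$ determines $S_{J^c}$. The two equalities in \eqref{l3} are the chain rule, applied along $S_J^n$ and along $Y^n$. Step \eqref{l4} holds because $G$ determines $X_{J^c}$. For \eqref{l5}, the tuple $(S_J^n,Y^{T-1},G)$ determines $(X_0,X_1,X_2)$ and is independent of $Y$ given these inputs, as the channel is memoryless.
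\end{proof}

\emph{Passing to the limit:} We use the standard convex cover argument (cf.\ \cite{EGK}). For an admissible distribution, the vector
\begin{equation*}
v=\big(p_Y,\ H(Y|W),\ H(Y|X_1,W),\ H(Y|X_2,W),\ H(Y|X_1,X_2)\big)
\end{equation*}
is the average over $W$ of a continuous function of the pair $(p_{X_1|W=w},p_{X_2|W=w})$. Whatever the size of the alphabet of $W$, the possible $v$ thus lie in the convex hull of the compact range of this function. Every point of the hull is attained with a finite $W$, and the hull is compact by Carath\'eodory's theorem. Each $C_J=H(Y|X_{J^c})-H(Y|X_1,X_2)$ is a continuous function of $v$.

Given codes achieving $(D_1,D_2)$, pass to a subsequence on which both $v$ and the law of $(Z,S_1,S_2,\hat S)$ converge. By continuity, \eqref{cut} holds for the limiting law and one admissible distribution, simultaneously for all $J\in\mathcal J$. Under the limiting law, $\mathbb E[d_j(S_j,\hat S_j)]\le D_j$. In the common observation scenario also $\hat Z=Z$ almost surely, since $P(\hat Z_T\ne Z_T)\le P(\hat Z^n\ne Z^n)\to0$.

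\emph{Evaluating the left sides:} Since $I(S_1;S_2|Z)=0$,
\begin{equation}\label{e1}
I(S_1;\hat S|Z,S_2)=I(S_1;\hat S,S_2|Z)\ge I(S_1;\hat S|Z)\ge r_1,
\end{equation}
and the same holds with the two sources interchanged. The chain rule then gives
\begin{equation}\label{e2}
I(S_1,S_2;\hat S|Z)=I(S_1;\hat S|Z)+I(S_2;\hat S|Z,S_1)\ge r_1+r_2 .
\end{equation}
In the common observation scenario, $\hat S$ contains $\hat Z=Z$, so
\begin{equation}\label{e3}
I(Z,S_1,S_2;\hat S)=H(Z)+I(S_1,S_2;\hat S|Z)\ge H(Z)+r_1+r_2 .
\end{equation}
Inserting \eqref{e1}--\eqref{e3} into \eqref{cut} yields $r_J\le C_J$ for all $J\in\mathcal J$, which proves both converses. \hfill$\square$

\end{document}
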